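\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\vr}{\varphi}
\newcommand{\ms}{\mathbb S}
\newcommand{\md}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Area-preserving diffeomorphic extension of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\vr$ be a sense-preserving homeomorphism between the boundaries of two internal
chord-arc Jordan domains of equal area. We prove that $\vr$ extends to an area-preserving
diffeomorphism in $W^{1,p}$ exactly when $\vr$ and $\vr^{-1}$ have finite dyadic
$p$-energy. One extension serves all $p$, and for $p<2$ there is no condition. We also
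determine the boundary values of the deformations with finite neo-Hookean energy
$\int |Dh|^p+J_h^{-q}$.
\end{abstract}

\section{Introduction}

Let $\vr$ be a homeomorphism of the unit circle $\ms$. By the Rad\'o--Kneser--Choquet
theorem, its Poisson extension is a diffeomorphism of the unit disk $\md$. In 2005, Astala,
Iwaniec, Martin and Onninen \cite{AIMO} characterized the finiteness of its Dirichlet energy
by a logarithmic double integral. In 2007, Verchota \cite{V} showed that it always belongs
to $W^{1,p}$ for $p<2$, and in 2009, Iwaniec, Martin and Sbordone \cite{IMS} placed its
derivative in weak-$L^2$. In 2018, Koskela, Wang and Xu \cite{KWX} passed to internal
chord-arc targets and gave a dyadic criterion for a diffeomorphic extension with
$|Dh|^2\log^\lambda(e+|Dh|)\in L^1$. Since then, $W^{1,p}$-extensions have been studied for
rectifiable targets \cite{KO1} and characterized for all Jordan targets \cite{KOX}. The
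results closest to ours are the theorem of Koski and Onninen \cite{KO2}, which describes the
circle homeomorphisms having an extension with $h\in W^{1,p}$ and $h^{-1}\in W^{1,s}$, and
its Orlicz version by Zhu \cite{Z}.

A main motivation for these results is nonlinear elasticity, where the direct method
\cite{B} needs one deformation of finite energy with the prescribed boundary values. The
energies of elasticity, however, involve the Jacobian. An incompressible material must
satisfy $J_h=1$, and a compressible one carries a term such as $J_h^{-q}$ which penalizes
compression. The theorems above do not decide when such deformations exist. An
area-preserving extension is always provided by the Oxtoby--Ulam theorem \cite{OU}, but with
no control on derivatives, while the solutions of the Jacobian equation in \cite{DM,RY}
start from regular boundary data. In this paper we find the admissible boundary values for
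both kinds of material.

We need some notation. For a rectifiable Jordan curve, let $\ell$ be arc length, normalized
to have total mass one. Starting from a fixed base point, divide the curve into $2^j$ arcs
$\Gamma_{j,k}$ of equal length. We say that an increasing convex function
$\Phi:[0,\infty)\to[0,\infty)$ is an {\it $N$-function of lower type $a>1$} if $\Phi(0)=0$
and $\Phi(t)/t^a$ is nondecreasing. It is {\it doubling} if $\Phi(2t)\le C\Phi(t)$. The
{\it dyadic energy} of a homeomorphism $\vr$ between two such curves is
$$\E_\Phi(\vr)=\sum_{j=1}^\infty\sum_{k=1}^{2^j}4^{-j}\,
\Phi\big(2^j\ell(\vr(\Gamma_{j,k}))\big),$$
and we write $\E_p$ when $\Phi(t)=t^p$. A {\it homeomorphic extension} of
$\vr:\partial\Omega_1\to\partial\Omega_2$ is a homeomorphism
$\bar\Omega_1\to\bar\Omega_2$ of class $W^{1,1}_{loc}(\Omega_1)$ that equals $\vr$ on the
boundary. It is {\it diffeomorphic} if it is a $C^\infty$-diffeomorphism in $\Omega_1$.
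Matrices carry the operator norm.

\begin{thm}\label{thm1}
Let $\Omega_1,\Omega_2$ be internal chord-arc Jordan domains of equal area, and let
$\vr:\partial\Omega_1\to\partial\Omega_2$ be a sense-preserving homeomorphism. Then $\vr$
has a diffeomorphic extension $h$ with $J_h\equiv1$ and $Dh$ in weak-$L^2$ such that, for
every doubling $N$-function $\Phi$ of lower type $a>1$, the following are equivalent:

(i) $\int_{\Omega_1}\Phi(|Dh|)<\infty$;

(ii) $\int_{\Omega_1}\Phi(|Dg|)<\infty$ for some homeomorphic extension $g$ with $J_g=1$
a.e.;

(iii) $\int_{\Omega_1}\Phi(|Dg|)+\int_{\Omega_2}\Phi(|Dg^{-1}|)<\infty$ for some
homeomorphic extension $g$ with $g^{-1}\in W^{1,1}_{loc}(\Omega_2)$;

(iv) $\E_\Phi(\vr)+\E_\Phi(\vr^{-1})<\infty$.

\noindent Moreover, whether or not $\Phi$ is doubling, every homeomorphic extension $g$
with $J_g=1$ a.e. satisfies
\begin{equation}\label{quasi}
\int_{\Omega_1}\Phi(|Dh|/C)\le C_a\int_{\Omega_1}\Phi(|Dg|),
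\end{equation}
where $C$ depends only on the domains, and $C_a$ only on the domains and $a$.
\end{thm}

Here a Jordan domain $\Omega$ is {\it internal chord-arc} if its boundary is rectifiable
and the shorter boundary arc between two points has length at most a constant times their
{\it internal distance}, the infimum of the lengths of the curves joining them in $\Omega$.
Lipschitz Jordan domains are of this type, and inward cusps are allowed.

By \eqref{quasi}, a single diffeomorphism solves all the incompressible minimization
problems up to constants. The energy $\E_p$ is always finite for $1<p<2$. For $p\ge2$ its
finiteness is the $p$-Douglas condition, that is, membership in the trace space
$W^{1-1/p,p}$ with respect to arc length. If both domains are $\md$ and $\lambda>-1$, then
Theorem \ref{thm1} and \cite[Theorem 2]{KWX} show that an area-preserving extension with
$|Dh|^2\log^\lambda(e+|Dh|)\in L^1$ exists precisely when
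$$\int_\ms\int_\ms\Big(\big|\log|\vr(\xi)-\vr(\eta)|\big|^{\lambda+1}
+\big|\log|\vr^{-1}(\xi)-\vr^{-1}(\eta)|\big|^{\lambda+1}\Big)|d\xi||d\eta|<\infty .$$

For compressible materials, the condition on the inverse has a smaller exponent.

\begin{thm}\label{thm2}
Let $\Omega_1,\Omega_2$ be internal chord-arc Jordan domains and let
$\vr:\partial\Omega_1\to\partial\Omega_2$ be a sense-preserving homeomorphism. Let
$1<p<\infty$, $0<q<\infty$ and
$$s=\frac{p(q+1)}{p+q}.$$
Then the following are equivalent:

(i) $\int_{\Omega_1}(|Dg|^p+J_g^{-q})<\infty$ for some homeomorphic extension $g$ with
$J_g>0$ a.e.;

(ii) $\int_{\Omega_1}(|Dh|^p+J_h^{-q})<\infty$ for some diffeomorphic extension $h$ with
bounded Jacobian;

(iii) $\E_p(\vr)+\E_s(\vr^{-1})<\infty$.
\end{thm}

Since the Jacobian in (ii) is bounded, $J^{-q}$ may be replaced by any continuous function
$H(J)\ge0$ that is comparable to $J^{-q}$ near zero. As $q$ varies, $s$ runs through
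$(1,p)$, and the maps in (i) have inverses in $W^{1,s}$. So for exponents in $(1,\infty)$
our two theorems contain the extension theorem of \cite{KO2}, with added control of the
Jacobian.

\begin{example}
Identify $\ms$ with $\R/\mathbb Z$. Let $\vr(x)=\operatorname{sgn}(x)e^{-1/x^2}$ near $0$,
and let $\vr$ be smooth with positive derivative elsewhere. Then $\E_p(\vr)<\infty$ for all
$p$. On the other hand $\vr^{-1}(2^{-j})^2=1/(j\log2)$ for large $j$, so
$\E_2(\vr^{-1})=\infty$. This $C^\infty$ homeomorphism thus has no area-preserving
homeomorphic extension in $W^{1,2}$. Yet it has an extension with
$\int|Dh|^2+J_h^{-q}<\infty$ for each $q$, because $s<2$ when $p=2$.
\end{example}

\begin{example}
In contrast with \cite{KO1}, rectifiability of the target does not suffice. Attach to a
square a sequence of disjoint squares of side $4^{-n}$, $n\ge n_0$, by corridors of length
$4^{-n}$ and width $e^{-n^2}$, so as to obtain a rectifiable Jordan domain. Let $g$ be an
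area-preserving Sobolev homeomorphism from a disk onto this domain. By the relative
isoperimetric inequality, $g^{-1}$ maps each cross-section of the $n$th corridor onto a
curve of length at least $c4^{-n}$. H\"older's inequality and Lemma \ref{inverse} below give
$\int|Dg|^p\ge c_p4^{-n(p+1)}e^{(p-1)n^2}$ for all $n$. Hence $g\notin W^{1,p}$ for any
$p>1$.
\end{example}

In the disk, the extensions in both theorems come from one explicit construction depending
on a parameter $\beta$.

\begin{thm}\label{thm3}
Let $\vr:\ms\to\ms$ be a sense-preserving homeomorphism and let $\beta\ge0$. Then $\vr$ has
a diffeomorphic extension $h$ with $J_h\le1+\beta$ and with the following properties, where
$C$ depends only on $\beta$:

(i) $|\{|Dh|>t\}|\le Ct^{-2}$ for all $t>0$;

(ii) if $\beta=0$, then $J_h\equiv1$, and for every $N$-function $\Phi$ of lower type $a>1$,
$$\int_\md\Phi(|Dh|/C)\le C_a\big(\E_\Phi(\vr)+\E_\Phi(\vr^{-1})\big);$$

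(iii) if $\beta=p/q$, with $p,q,s$ as in Theorem \ref{thm2}, then
$$\int_\md\big(|Dh|^p+J_h^{-q}\big)\le C_{p,q}\big(\E_p(\vr)+\E_s(\vr^{-1})\big);$$

(iv) if $\vr$ is $L$-bi-Lipschitz with respect to arc length, then $|Dh|\le CL$.
\end{thm}

The proof combines two classical devices, the averaging of Beurling and Ahlfors \cite{BA}
and the generating functions of Hamiltonian mechanics. In coordinates $(x,y)$ and $(X,Y)$
for the source and the target, the equations $x=S_y(X,y)$, $Y=S_X(X,y)$ define an
area-preserving map as long as $S_{Xy}>0$. This condition is stable under superposition. We
let each boundary point spread its share of the area over the target at its own speed,
which is prescribed by a maximal function of $\vr$ and $\vr^{-1}$. The key estimate bounds
$|Dh|$ by an average of these speeds, with no loss in the exponent.

Section 2 introduces the maximal function and proves the lower bounds for the energy. In
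Section 3 we prove Theorem \ref{thm3} and then deduce Theorems \ref{thm1} and \ref{thm2} by
an area-preserving change of variables.

\section{Preliminaries}

\subsection{Dyadic decomposition}

Identify $\ms$ with $\R/\mathbb Z$ through $x\mapsto e^{2\pi ix}$, and lift $\vr:\ms\to\ms$
to an increasing homeomorphism of $\R$ with $\vr(x+1)=\vr(x)+1$. Put $\psi=\vr^{-1}$. The
arcs $\Gamma_{j,k}$ become the dyadic intervals $Q\subsetneq[0,1]$, and all sums over $Q$
refer to these. Setting
$$m(Q)=\frac{|\vr(Q)|}{|Q|},\qquad n(Q)=\frac{|\psi(Q)|}{|Q|},$$
we have $\E_\Phi(\vr)=\sum_Q|Q|^2\Phi(m(Q))$ and
$\E_\Phi(\vr^{-1})=\sum_Q|Q|^2\Phi(n(Q))$. The mean of $m$ over each generation is one, so
Jensen's inequality gives $\E_\Phi(\vr)\ge\Phi(1)$.

Fix $\beta\ge0$ and let $\alpha=1/(1+\beta)$. For a compact interval $I\subset\R$, and for
$u\in\R$ and $y>0$, define
$$r(I)=\max\Big\{\frac{|\vr(I)|}{|I|},\Big(\frac{|I|}{|\vr(I)|}\Big)^{\alpha}\Big\},
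\qquad \sigma(u,y)=\sup_{I\ni u}\ \min\{r(I)y,\ |\vr(I)|,\ 1\}.$$
Note that $r(I)\le2$ if $|I|\ge1$. The supremum does not change if $u$ is required to be an
interior point of $I$, so $\sigma$ is lower semicontinuous. It is $1$-periodic in $u$ and
nondecreasing in $y$, while $\sigma/y$ is nonincreasing in $y$. An interval of length one
shows that $\min\{y,1\}\le\sigma\le1$.

\begin{lem}\label{sigma}
(a) $\sup_u\sigma(u,y)\to0$ as $y\to0$.

(b) If $|u-u'|\le y\le1$, then $|\vr(u)-\vr(u')|\le\sigma(u,y)\le2\sigma(u',y)$.

(c) For $t\ge1$, the set $A_t=\{(u,y)\in(0,1)^2:\sigma(u,y)>4ty\}$ satisfies
$$|A_t|\le\frac2t\Big(\sum_{m(Q)>t}|Q|^2m(Q)+\sum_{n(Q)>t^{1+\beta}}|Q|^2n(Q)\Big)
\le\frac8{t^2}.$$
\end{lem}

\begin{proof}
(a) By the uniform continuity of $\vr$, the numbers $r(I)$ are bounded over the intervals
with $|\vr(I)|\ge\varepsilon$. Hence $\sigma\le\varepsilon$ for small $y$.

(b) We may assume $u\ne u'$. Let $I_0$ be the interval with endpoints $u,u'$. Then
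$r(I_0)y\ge|\vr(I_0)|$ and $|\vr(I_0)|\le1$, so $|\vr(I_0)|$ is at most $\sigma(u,y)$ and
at most $\sigma(u',y)$.

Now let $I\ni u$ and $I'=I\cup I_0$. If $|\vr(I)|\ge|I|$, then $|I'|\le|I|+y$ gives
$$\min\{r(I)y,|\vr(I)|\}=\frac{y|\vr(I)|}{\max\{|I|,y\}}
\le\frac{2y|\vr(I')|}{\max\{|I'|,y\}}\le2\min\{r(I')y,|\vr(I')|\}.$$
If $|\vr(I)|<|I|$, there are two possibilities. Either
$|\vr(I)|\le|\vr(I_0)|\le\sigma(u',y)$, or $|\vr(I)|\le|\vr(I')|\le2|\vr(I)|$, and then
$r(I')\ge r(I)/2$. In all cases $\min\{r(I)y,|\vr(I)|,1\}\le2\sigma(u',y)$.

(c) Let $(u,y)\in A_t$. There is an $I\ni u$ with $r(I)>4t$ and $|\vr(I)|>4ty$. In
particular $|I|<1$ and $|\vr(I)|<1$. We work modulo one.

Suppose that $|\vr(I)|>4t|I|$. Cover $I$ by two adjacent dyadic intervals whose common
length lies in $[|I|,2|I|)$, and let $Q$ be the one with the longer image. Then $m(Q)>t$
and
$$(u,y)\in3Q\times\big(0,|\vr(Q)|/(2t)\big).$$
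Otherwise $|I|>(4t)^{1+\beta}|\vr(I)|$. Cover $\vr(I)$ in the same way, and let $Q$ be the
interval with the longer preimage. Then $n(Q)>t^{1+\beta}$ and
$$(u,y)\in3\psi(Q)\times\big(0,|Q|/(4t)\big).$$
Adding the areas of these rectangles gives the first inequality. Only intervals with
$|Q|<1/t$ occur in the two sums, and generation $j$ contributes at most $2^{-j}$ to each.
This gives the second inequality.
\end{proof}

\subsection{$N$-functions and lower bounds}

Let $\Phi$ be an $N$-function of lower type $a>1$. Integration by parts gives
\begin{equation}\label{type}
\int_0^t\frac{\Phi'(u)}u\,du=\frac{\Phi(t)}t+\int_0^t\frac{\Phi(u)}{u^2}\,du
\le\frac a{a-1}\,\frac{\Phi(t)}t .
\end{equation}
For $f\ge0$, the uncentered maximal function satisfies
$|\{\mathcal Mf>2t\}|\le Ct^{-1}\int_{\{f>t\}}f$. Together with \eqref{type}, this yields
\begin{equation}\label{max}
\int_{\R^2}\Phi(\mathcal Mf/2)\le C_a\int_{\R^2}\Phi(f).
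\end{equation}

The next lemma follows the necessity argument of \cite{KWX}. We keep track of the
generation at which the estimate begins.

\begin{lem}\label{lower}
Let $g$ be a homeomorphic extension of $\vr:\ms\to\ms$. Choose $j_0\ge5$ so that
$|g(\md\cap B(\xi,4\pi2^{-j_0}))|\le\pi/2$ for all $\xi\in\ms$. Then, with an absolute
constant $C$,
$$\sum_{j\ge j_0}\sum_k4^{-j}\Phi\big(2^j\ell(\vr(\Gamma_{j,k}))/C\big)
\le C_a\int_\md\Phi(|Dg|).$$
If $g$ preserves area, one can take $j_0=5$.
\end{lem}

\begin{proof}
We may assume that the right-hand side is finite, so that $Dg\in L^1(\md)$. Let
$\Gamma=\Gamma_{j,k}$ with $j\ge j_0$, let $\xi$ be its midpoint, and let
$2\pi2^{-j}<\rho<4\pi2^{-j}$. Denote by $d$ the diameter of the crosscut
$g(\md\cap\partial B(\xi,\rho))$ and by $\zeta$ one of its endpoints.

If $d<1/2$, the connected set $\bar\md\setminus\bar B(\zeta,d)$ misses this crosscut and
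has area greater than $\pi/2$. It is therefore disjoint from
$g(\bar\md\cap B(\xi,\rho))$, and so $\vr(\Gamma)\subset\bar B(\zeta,d)$. Thus
$\ell(\vr(\Gamma))\le Cd$, which also holds trivially for $d\ge1/2$.

For almost every $\rho$ we have $d\le\int_{\md\cap\partial B(\xi,\rho)}|Dg|\,ds$.
Integrating in $\rho$, we obtain
$$2^j\ell(\vr(\Gamma))\le C\,\mathcal M(|Dg|\chi_\md)(z)
\quad\text{for }z\in B(\xi,4\pi2^{-j}).$$
This disk contains the box $\{t\eta:\eta\in\Gamma,\ 1-2^{1-j}<t<1-2^{-j}\}$. The boxes have
disjoint interiors and areas comparable to $4^{-j}$, so the claim follows from \eqref{max}.
\end{proof}

\begin{lem}\label{inverse}
Let $g:\Omega_1\to\Omega_2$ be a homeomorphism of class $W^{1,1}_{loc}$ with $J_g>0$ a.e.
Then $g^{-1}\in W^{1,1}_{loc}$, and
$$\int_{\Omega_2}\Phi(|Dg^{-1}|)\le\int_{\Omega_1}\Phi(|Dg|/J_g)\,J_g .$$
If $J_g=1$ a.e. and $|\Omega_1|=|\Omega_2|<\infty$, then $g$ preserves area.
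\end{lem}

\begin{proof}
By the theorem of Hencl and Koskela \cite{HK}, $f=g^{-1}$ belongs to $W^{1,1}_{loc}$ and
$Df=0$ a.e. on $\{J_f=0\}$. Planar Sobolev homeomorphisms are differentiable a.e., by the
Gehring--Lehto theorem. Hence only the set where $f$ is differentiable with $J_f>0$
contributes to the left-hand side. On this set $|Df|=(|Dg|/J_g)\circ f$, and the area
formula gives the inequality.

If $J_g=1$ a.e., the area formula gives $|g(E)|\ge|E|$ for all Borel sets $E$. Applying
this to $E$ and to its complement proves the last claim.
\end{proof}

\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

We write $A\lesssim B$ if $A\le CB$, and $A\approx B$ if $A\lesssim B\lesssim A$. In Section
\ref{disk} these constants depend only on $\beta$. In Section \ref{general} they may depend
on the domains.

\subsection{Proof of Theorem \ref{thm3}}\label{disk}

We use the coordinates
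$$z=\sqrt{1-y}\,e^{2\pi ix},\qquad w=\sqrt{1-Y}\,e^{2\pi iX}$$
in the source and the target. The area forms are $\pi\,dx\,dy$ and $\pi\,dX\,dY$, so $J_h$
can be computed in these coordinates. Away from the origin they are bi-Lipschitz.

\begin{proof}[{\bf Construction of $h$}]
We first choose an even function $k\in C^\infty(\R)$, positive on $(-1,1)$ and zero
elsewhere, such that
\begin{equation}\label{kernel}
\int k=1,\qquad -vk'(v)\ge c\,v^2k(v),\qquad
\sum_{i\in\mathbb Z}k\Big(\frac{v-i}{20}\Big)=20
\end{equation}
for some $c>0$. To do so, let $d=39/40$, let $b$ be the multiple of
$\exp(-1/(d^2-v^2))\chi_{(-d,d)}$ with integral one, and put
$k(v)=20\int_{v-1/40}^{v+1/40}b$. The first and third properties are immediate. As a
convolution of log-concave functions, $k$ is log-concave, and $k''(0)=40b'(1/40)<0$. Thus
$-k'/k$ is nondecreasing on $[0,1)$ and has positive derivative at $0$, which gives the
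second property. Let $K(v)=\int_{-\infty}^vk$.

Next we smooth $\sigma$ in the variable $y$. Fix $\eta\in C^\infty_0(1,2)$ with $\eta\ge0$
and $\int\eta=1$, and set
$$\tau(u,y)=20\exp\int\eta(t)\log\sigma(u,e^ty)\,dt,\qquad
\theta=\frac{y\tau_y}\tau,\qquad\omega=\frac\tau y .$$
The function $\omega$ is the speed mentioned in the introduction. Since $\log\sigma$ is a
nondecreasing $1$-Lipschitz function of $\log y$, we have
\begin{equation}\label{tau}
20\sigma\le\tau\le20e^2\sigma,\qquad\tau\le20,\qquad0\le\theta\le1 .
\end{equation}
Also $\omega\ge20$ for $y\le1$, and $\tau=20$ for $y\ge1/e$. As a function of
$\log y\in\R$, the nonnegative function $1-\theta$ has second derivative bounded by
$\int|\eta''|$. Taylor's formula therefore gives
\begin{equation}\label{glaeser}
|y\theta_y|\lesssim\sqrt{1-\theta}.
\end{equation}

For $X\in\R$ and $0<y\le1$, write $v=(X-\vr(u))/\tau(u,y)$ and define
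\begin{align*}
U(X,y)&=-T+\int_{-T}^T\big[K(v)-\theta\,vk(v)\big]\,du,\\
V(X,y)&=20^\beta\int_\R\omega^{-1-\beta}k(v)\,du .
\end{align*}
The first integrand equals $1$ for $v\ge1$ and $0$ for $v\le-1$. So $U$ does not depend on
$T$ once $T$ is large. (For $\beta=0$, the functions $U$ and $V$ are the derivatives $S_y$
and $S_X$ of $S=y(-T+\int_{-T}^TK(v)\,du)$.) The integrands are smooth in $(X,y)$, with
locally uniform bounds, so $U$ and $V$ are smooth. Moreover $U-X$ and $V$ are $1$-periodic
in $X$.

Put
$$\kappa=(1-\theta)k(v)-\theta vk'(v),\qquad\tilde\kappa=\kappa+\beta(1-\theta)k(v).$$
Then $0\le\kappa\le\tilde\kappa\le(1+\beta)\kappa$. Using $v_X=1/\tau$,
$v_y=-\theta v/y$ and $y\omega_y/\omega=\theta-1$, we compute
\begin{equation}\label{der}
\begin{aligned}
U_X&=\int\frac\kappa\tau\,du,&
U_y&=-\frac1y\int\big(\theta v\kappa+y\theta_y\,vk(v)\big)\,du,\\
V_X&=20^\beta\int\omega^{-1-\beta}\,\frac{k'(v)}\tau\,du,&
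V_y&=20^\beta\int\omega^{-\beta}\,\frac{\tilde\kappa}\tau\,du .
\end{aligned}
\end{equation}
By \eqref{kernel} and \eqref{glaeser},
\begin{equation}\label{kappa}
\int_\R\kappa\,dv=1,\qquad v^2k\lesssim\kappa\lesssim1,\qquad
|y\theta_y\,v|\,k\lesssim(1-\theta)k+v^2k\lesssim\kappa .
\end{equation}
Lemma \ref{point} below, whose proof uses only the definitions made so far, shows that
$\int\kappa\,du>0$. Hence $U_X>0$ and $V_y>0$.

The integrand of $U$ has derivative $\kappa\ge0$ in $v$, so it takes values in $[0,1]$.
With $\tau^*(y)=\sup_u\tau(u,y)$ we get
$$\psi(X-\tau^*)\le U\le\psi(X+\tau^*),\qquad
0<V\lesssim\psi(X+\tau^*)-\psi(X-\tau^*).$$
By Lemma \ref{sigma}(a), $U\to\psi$ and $V\to0$ uniformly as $y\to0$. For $y\ge1/e$ we have
$\tau=20$ and $\theta=0$, and the last identity in \eqref{kernel} gives
$\int k(v)\,du=20$. Consequently
\begin{equation}\label{top}
U(X,y)=X+\text{const},\qquad V(X,y)=y^{1+\beta}\qquad(y\ge1/e).
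\end{equation}

It follows that $(X,y)\mapsto(U,y)$ and $(X,y)\mapsto(X,V)$ extend to homeomorphisms of
$(\R/\mathbb Z)\times[0,1]$ that are diffeomorphisms for $y>0$. We define $h$ by
$$h:\ (x,y)=(U(X,y),y)\ \longmapsto\ (X,Y)=(X,V(X,y)).$$
At $y=0$ this sends $\psi(X)$ to $X$. By \eqref{top}, on $\{y\ge1/e\}$ it is a rotation
composed with the radial map given by $1-|w|^2=(1-|z|^2)^{1+\beta}$, which is a
diffeomorphism also at the origin. Thus $h$ is a diffeomorphic extension of $\vr$.
\end{proof}

The choice of $\sigma$ is made for the following two estimates. The first says that not too
much mass reaches a given point of the target, and the second says that enough does.

\begin{lem}\label{point}
For all $X\in\R$ and $0<y\le1$,
$$\frac1y\int_{\{u:\,|v|<1\}}\omega^{-2-\beta}\,du\le16
\qquad\text{and}\qquad\frac1y\int_\R\kappa\,du\gtrsim1 .$$
\end{lem}

\begin{proof}
We fix $X$ and $y$ and omit $y$ from the notation. The set $A=\{u:|v|<1\}$ contains
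$\psi(X)$. Let $\tau_0=\inf_A\tau$ and $\omega_0=\tau_0/y\ge20$, and pick $u_0\in A$ with
$\tau(u_0)<2\tau_0$. For $R\ge\tau_0$, the interval $I_R=\psi([X-2R,X+2R])$ contains $u_0$.
We claim that
\begin{equation}\label{mass}
|I_R|\le8R\,\omega_0^{1+\beta}.
\end{equation}
If $4R>1$, then $|I_R|\le4R+1\le8R$. If $4R\le1$, then
$$\min\{r(I_R)y,4R\}\le\sigma(u_0)\le\tau(u_0)/20<\tau_0 .$$
This forces $r(I_R)<\omega_0$, and so $|I_R|<4R\,\omega_0^{1+\beta}$. This proves
\eqref{mass}.

For $i\ge0$, the points of $A$ with $2^i\tau_0\le\tau(u)<2^{i+1}\tau_0$ lie in
$I_{2^i\tau_0}$. Their contribution to the first quantity is at most
$$\frac1y\cdot8\cdot2^i\tau_0\,\omega_0^{1+\beta}\cdot(2^i\omega_0)^{-2-\beta}
\le8\cdot2^{-i}.$$
Summing over $i$ proves the first estimate.

For the second, let $\delta(u)=(\vr(u)-X)/\sigma(u)$ for $u\ge\psi(X)$. By Lemma
\ref{sigma}(b),
$$\tfrac12\delta(u)\le\delta(u')\le2\delta(u)+2\qquad\text{if }u\le u'\le u+y.$$
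Now $\delta(\psi(X))=0$ and $\delta(u)\to\infty$ as $u\to\infty$. Let $u_1$ be the first of
the points $\psi(X)+iy$, $i=1,2,\dots$, at which $\delta\ge1$. Then $\delta(u_1)<4$, and so
$1/2\le\delta\le10$ on $[u_1,u_1+y]$. By \eqref{tau}, we have $1/300\le|v|\le1/2$ on this
interval. There $\kappa\gtrsim1$ by \eqref{kappa}.
\end{proof}

\begin{proof}[{\bf Estimate of the derivative}]
For real $\gamma$, let
$$M_\gamma(X,y)=\frac1y\int\omega^\gamma\kappa\,du .$$
From \eqref{der}, \eqref{kappa} and Lemma \ref{point} we obtain
\begin{gather*}
U_X=M_{-1},\qquad|U_y|\lesssim M_0,\qquad V_y\approx M_{-1-\beta},\\
|V_X|\lesssim1,\qquad M_{-2-\beta}\lesssim1\lesssim M_0 .
\end{gather*}
Both $\omega^{-1}$ and $\omega^{-1-\beta}$ are decreasing functions of $\omega$. Chebyshev's
integral inequality for the measure $\kappa\,du/y$ therefore gives
$$M_{-1-\beta}\,M_{-1}\le M_0\,M_{-2-\beta}\lesssim M_0 .$$
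In our coordinates,
$$Dh=\begin{pmatrix}1/U_X&-U_y/U_X\\ V_X/U_X&\ V_y-V_XU_y/U_X\end{pmatrix},
\qquad J_h=\frac{V_y}{U_X}.$$
By the preceding estimates, each entry is at most a constant times $M_0/M_{-1}$ in absolute
value. In terms of the probability measure $d\mu_{X,y}=\kappa\,du/(\tau U_X)$, this reads
\begin{equation}\label{key}
|Dh|\lesssim\int\omega\,d\mu_{X,y}.
\end{equation}
For $y\le1/e$, the norms of $Dh$ in our coordinates and in Euclidean coordinates are
comparable. For $y\ge1/e$, the Euclidean norm is bounded, by \eqref{top}. So \eqref{key}
holds for the Euclidean norm throughout. By \eqref{der}, we also have
\begin{equation}\label{jac}
\int(\omega/20)^{-\beta}\,d\mu_{X,y}\le J_h
\le(1+\beta)\int(\omega/20)^{-\beta}\,d\mu_{X,y}\le1+\beta .
\end{equation}
In particular $J_h\equiv1$ when $\beta=0$.

The area element of the source is $\pi U_X\,dX\,dy$. For any Borel function $\Theta\ge0$,
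periodicity and the identity $\int\kappa\,dv=1$ give
\begin{align*}
\int_0^1\Big(\int\Theta(\omega)\,d\mu_{X,y}\Big)U_X\,dX
&=\int_0^1\Theta(\omega(u,y))\int_\R\frac\kappa\tau\,dX\,du\\
&=\int_0^1\Theta(\omega(u,y))\,du .
\end{align*}
We apply Jensen's inequality to \eqref{key} and use \eqref{tau}. For every convex
nondecreasing $\Theta\ge0$ this yields
\begin{equation}\label{convex}
\int_\md\Theta(|Dh|/C)\le\pi\int_0^1\!\!\int_0^1\Theta\Big(\frac{\sigma(u,y)}{4y}\Big)du\,dy .
\end{equation}
Likewise, applying it to \eqref{jac} with the convex function $t^{-q}$, we get
\begin{equation}\label{convexJ}
\int_\md J_h^{-q}\le\pi\int_0^1\!\!\int_0^1\Big(\frac{e^2\sigma(u,y)}y\Big)^{\beta q}du\,dy .
\qedhere
\end{equation}
\end{proof}

\begin{proof}[{\bf Proof of (i)--(iv)}]
For $t\ge1$, take $\Theta(u)=(u-t)_+$ in \eqref{convex}. By Lemma \ref{sigma}(c),
$$t\,|\{|Dh|>2Ct\}|\le\pi\int_t^\infty|A_u|\,du\le8\pi/t,$$
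which gives (i).

Let $\Phi$ be of lower type $a$. By Lemma \ref{sigma}(c) and \eqref{type},
\begin{align*}
\int_0^1\!\!\int_0^1\Phi\Big(\frac\sigma{4y}\Big)du\,dy
&\le\Phi(1)+\int_1^\infty\Phi'(t)|A_t|\,dt\\
&\le\Phi(1)+\frac{2a}{a-1}\sum_Q|Q|^2
\Big(\Phi(m(Q))+n(Q)^{1-\alpha}\,\Phi\big(n(Q)^\alpha\big)\Big).
\end{align*}
Recall that $\Phi(1)\le\E_\Phi(\vr)$. If $\beta=0$, then $\alpha=1$, and (ii) follows from
\eqref{convex}. If $\beta=p/q$ and $\Phi(t)=t^p$, then $\beta q=p$ and
$1+(p-1)\alpha=s$. Hence (iii) follows from \eqref{convex} and \eqref{convexJ}.

Finally, if $\vr$ is $L$-bi-Lipschitz, then $r(I)\le L$ for all $I$. Thus
$\omega\lesssim L$, and (iv) follows from \eqref{key}.
\end{proof}

\subsection{Proofs of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{general}

The reduction to the disk in \cite{KWX} uses a bi-Lipschitz chart. We need a chart with
constant Jacobian, and we obtain it by the flow method of Moser \cite{M}.

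\begin{lem}\label{chart}
Let $\Omega$ be an internal chord-arc Jordan domain. A sense-preserving constant-speed
parametrization $\ms\to\partial\Omega$ has a diffeomorphic extension $f$ such that $J_f$ is
constant and both $Df$ and $Df^{-1}$ are bounded.
\end{lem}

\begin{proof}
We may assume that $|\Omega|=\pi$. The parametrization extends to a homeomorphism
$f_0:\bar\md\to\bar\Omega$ that is bi-Lipschitz for the internal distance; see
\cite[Theorem 4.7]{Br} and \cite[Section 3.2]{KWX}. In particular $f_0$ is quasiconformal,
and $\dist(f_0(z),\partial\Omega)\approx1-|z|$.

Let $F:\md\to\Omega$ be conformal, and let $E$ be the Douady--Earle extension \cite{DE} of
the boundary values of $F^{-1}\circ f_0$. It is a smooth quasiconformal diffeomorphism, and
so it lies within bounded hyperbolic distance of $F^{-1}\circ f_0$. This extension is
conformally natural and depends continuously on the boundary map in $C^\infty_{loc}$. By the
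compactness of normalized quasisymmetric maps, $E$ is therefore bi-Lipschitz for the
hyperbolic metric and has bounded second derivative in that metric. Koebe's distortion
theorem now shows that $f_1=F\circ E$ satisfies
$$|Df_1|\approx|(Df_1)^{-1}|\approx1,\qquad|D^2f_1|\lesssim(1-|z|)^{-1}.$$
Thus $G=J_{f_1}-1$ is smooth and bounded, has mean zero, and satisfies
$|DG|\lesssim(1-|z|)^{-1}$.

We next find a smooth vector field $Z$ in $\md$ with
\begin{equation}\label{div}
\operatorname{div}Z=G,\qquad|Z|\lesssim1-|z|,\qquad|DZ|\lesssim1 .
\end{equation}
We work in the coordinates $(x,y)$ with $y<1/2$, and use the functions $k$ and $K$ from
Section \ref{disk}. Put $P(x,y)=\int_0^yG(x,t)\,dt$ and $L=\chi_{(0,\infty)}-K$, and set
\begin{align*}
Z^1&=\frac\partial{\partial y}\int P(x-u,y)L(u/y)\,du\\
&=\int G(x-u,y)L(u/y)\,du+\int P(x-u,y)\,\frac u{y^2}\,k(u/y)\,du,\\
Z^2&=\int P(x-u,y)\,\frac1y\,k(u/y)\,du .
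\end{align*}
Since $L'=\delta_0-k$, we have $Z^1_x=\partial_y(P-Z^2)$. This says that the field
$Z_0=(Z^1,Z^2)$ has divergence $G$.

All the kernels are supported in $|u|\le y$. In the final expressions for $Z^1$ and $Z^2$,
the function $P$ is integrated only against smooth kernels, on which the $x$-derivatives can
be placed. Hence $Z_0$ is smooth, and the bounds $|P|\lesssim y$, $P_y=G$ and
$|DG|\lesssim1/y$ give $|Z_0|\lesssim y$ and $|DZ_0|\lesssim1$.

Let $\chi$ be a smooth cutoff supported in $\{y<1/2\}$ and equal to one near $\ms$. Then
$G-\operatorname{div}(\chi Z_0)$ belongs to $C_0^\infty(\md)$ and has mean zero, so it is
the divergence of a field in $C_0^\infty(\md)$. Adding this field to $\chi Z_0$ gives
\eqref{div}.

For $0\le t\le1$, the fields $Z_t=-Z/(1+tG)$ are smooth in $\md$, uniformly Lipschitz, and
zero on $\ms$. Their flow $\phi_t$ is therefore bi-Lipschitz, smooth in $\md$, and fixes
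$\ms$ pointwise. Because $\partial_t(1+tG)+\operatorname{div}((1+tG)Z_t)=0$, we have
$(1+tG\circ\phi_t)J_{\phi_t}=1$. So $f=f_1\circ\phi_1$ has Jacobian one.
\end{proof}

Apply Lemma \ref{chart} to $\Omega_1$ and $\Omega_2$, with parametrizations starting at the
base points, and call the resulting maps $F_1$ and $F_2$. Replacing $\vr$ by
$F_2^{-1}\circ\vr\circ F_1$ leaves the dyadic energies of $\vr$ and $\vr^{-1}$ unchanged.
The correspondence $g\mapsto F_2^{-1}\circ g\circ F_1$ preserves homeomorphic and
diffeomorphic extensions. It changes $|Dg|$ and $|Dg^{-1}|$ by bounded factors, and it
multiplies $J_g$ by $|\Omega_1|/|\Omega_2|$. In both proofs we may thus assume that
$\Omega_1=\Omega_2=\md$.

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Let $h$ be the extension of Theorem \ref{thm3} with $\beta=0$. Then $J_h\equiv1$ and $Dh$ is
in weak-$L^2$. Suppose that $\Phi$ is doubling. The implication (i)$\Rightarrow$(ii) is
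trivial, and (ii)$\Rightarrow$(iii) is Lemma \ref{inverse}. Lemma \ref{lower}, applied to
$g$ and to $g^{-1}$, gives (iii)$\Rightarrow$(iv), since only finitely many terms are
omitted there. Finally, (iv)$\Rightarrow$(i) is Theorem \ref{thm3}(ii).

To prove \eqref{quasi}, let $J_g=1$ a.e. By Lemma \ref{inverse}, $g$ and $g^{-1}$ preserve
area and $\int\Phi(|Dg^{-1}|)\le\int\Phi(|Dg|)$. So Lemma \ref{lower} applies to both maps
with $j_0=5$. Let $\Phi_1(t)=\Phi(t/C_1)$, where $C_1\ge32$ is at least the constant $C$ of
that lemma. The generations $j<5$ contribute at most $\Phi(1)$ to each dyadic
$\Phi_1$-energy, and $\Phi(1)\le\Phi(|Dg|)$ a.e. because $J_g=1$. Hence
$$\E_{\Phi_1}(\vr)+\E_{\Phi_1}(\vr^{-1})\le C_a\int_\md\Phi(|Dg|).$$
Now \eqref{quasi} follows from Theorem \ref{thm3}(ii) for $\Phi_1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
The implication (iii)$\Rightarrow$(ii) is Theorem \ref{thm3} with $\beta=p/q$, and
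(ii)$\Rightarrow$(i) is trivial. Assume (i). We have $s>1$ and $s/p+(s-1)/q=1$. Lemma
\ref{inverse} and Young's inequality give
$$\int_\md|Dg^{-1}|^s\le\int_\md|Dg|^sJ_g^{1-s}
\le\int_\md\big(|Dg|^p+J_g^{-q}\big)<\infty .$$
Applying Lemma \ref{lower} to $g$ with $\Phi(t)=t^p$, and to $g^{-1}$ with $\Phi(t)=t^s$, we
obtain (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIMO} K. Astala, T. Iwaniec, G. J. Martin and J. Onninen, {\it Extremal mappings of
finite distortion}, Proc. London Math. Soc. (3) 91 (2005), 655--702.

\bibitem{B} J. M. Ball, {\it Convexity conditions and existence theorems in nonlinear
elasticity}, Arch. Rational Mech. Anal. 63 (1976/77), 337--403.

\bibitem{BA} A. Beurling and L. Ahlfors, {\it The boundary correspondence under
quasiconformal mappings}, Acta Math. 96 (1956), 125--142.

\bibitem{Br} O. J. Broch, {\it Extension of internally bilipschitz maps in John disks}, Ann.
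Acad. Sci. Fenn. Math. 31 (2006), 13--30.

\bibitem{DM} B. Dacorogna and J. Moser, {\it On a partial differential equation involving
the Jacobian determinant}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990), 1--26.

\bibitem{DE} A. Douady and C. J. Earle, {\it Conformally natural extension of homeomorphisms
of the circle}, Acta Math. 157 (1986), 23--48.

\bibitem{HK} S. Hencl and P. Koskela, {\it Regularity of the inverse of a planar Sobolev
homeomorphism}, Arch. Ration. Mech. Anal. 180 (2006), 75--95.

\bibitem{IMS} T. Iwaniec, G. Martin and C. Sbordone, {\it $L^p$-integrability \& weak type
$L^2$-estimates for the gradient of harmonic mappings of $\md$}, Discrete Contin. Dyn. Syst.
Ser. B 11 (2009), 145--152.

\bibitem{KWX} P. Koskela, Z. Wang and H. Xu, {\it Controlled diffeomorphic extension of
homeomorphisms}, arXiv:1805.02906.

\bibitem{KO1} A. Koski and J. Onninen, {\it Sobolev homeomorphic extensions}, J. Eur. Math.
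Soc. 23 (2021), 4065--4089.

\bibitem{KO2} A. Koski and J. Onninen, {\it Bi-Sobolev extensions}, arXiv:2211.08498.

\bibitem{KOX} A. Koski, J. Onninen and H. Xu, {\it Characterizing Sobolev homeomorphic
extensions via internal distances}, arXiv:2503.21132.

\bibitem{M} J. Moser, {\it On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120
(1965), 286--294.

\bibitem{OU} J. C. Oxtoby and S. M. Ulam, {\it Measure-preserving homeomorphisms and metrical
transitivity}, Ann. of Math. (2) 42 (1941), 874--920.

\bibitem{RY} T. Rivi\`ere and D. Ye, {\it Resolutions of the prescribed volume form
equation}, NoDEA Nonlinear Differential Equations Appl. 3 (1996), 323--369.

\bibitem{V} G. C. Verchota, {\it Harmonic homeomorphisms of the closed disc to itself need be
in $W^{1,p}$, $p<2$, but not $W^{1,2}$}, Proc. Amer. Math. Soc. 135 (2007), 891--894.

\bibitem{Z} Y. Zhu, {\it Homeomorphic extensions in bi-Orlicz-Sobolev spaces},
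arXiv:2601.14486.

\end{thebibliography}
\end{document}
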